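\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Rigidity of $G$-expectation and the isometric classification
of the spaces $L^p_G$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $L^p$ space of a Wiener measure retains no information on the
filtration, the dimension or the covariance. We show that the opposite
holds for every nonlinear, non-degenerate $G$-expectation. For
$1<p<\infty$, including $p=2$, each surjective linear isometry between
spaces $L^p_G$ is a weighted composition operator, and it preserves the
filtration up to a random time change. With the representation of
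symmetric $G$-martingales, this leads to a complete classification: two
such spaces are isometric if and only if their sets of covariances are
related by a map $a\mapsto zaz^*/(\alpha+\tr(\beta a))$. All
one-dimensional spaces turn out to be isomorphic, whereas in higher
dimensions the ellipticity ratio of a Pucci operator is an invariant.
\end{abstract}

{\bf MSC-classification}: 60G65, 60G44, 60H05, 46B04

\section{Introduction}

Peng's $G$-expectation [P07] is built from a process $B$ whose
instantaneous covariance ranges over a convex set $\Gamma$. Its
stochastic calculus takes place in the Banach spaces $L^p_G(\Omega_T)$.
The decomposition theorems of [P07], [STZ11] and [S11] describe the
elements of these spaces in terms of $B$:
$$\xi=\hat E(\xi)+\int_0^TZ_tdB_t-K_T,$$
where $K$ is increasing, and vanishes if $\xi$ is symmetric. The process
$K$ is studied further in [PSZ14], [S19] and [S26].

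These results take $B$ and its filtration as given. A filtration is also
given in the L\'evy characterization of [HJL18]. We ask how much of this
structure belongs to the space itself. When are two $G$-expectation
spaces the same, and which $G'$-Brownian motions can generate a given
one? In the linear case nothing survives, because every Wiener space is
isomorphic to the unit interval.

We answer both questions for all nonlinear, non-degenerate $G$. Our only
hypothesis is that $L^p_G$ and $L^p_{G'}$ are isometric for some
$1<p<\infty$. No order structure or adaptedness is assumed. There are
three main results.

Every surjective linear isometry has the form $U\xi=w\cdot\xi\circ X$
(Theorem 3.3). For a single measure and $p\ne2$ this is the
Banach--Lamperti theorem [L58]. Here it holds also for $p=2$.

The map $X$ and its inverse are necessarily non-anticipating, up to a
continuous time change, and the time-changed $X$ is an It\^o process
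(Theorem 4.2). Thus the norm alone determines the order in which
information is revealed.

The spaces are isometric if and only if they are isomorphic as sublinear
expectation spaces, and this happens if and only if the dimensions agree
and
$$\Gamma'=\Big\{\frac{zaz^*}{\alpha+\tr(\beta a)}:\ a\in\Gamma\Big\}$$
for an invertible matrix $z$, a number $\alpha\ne0$ and a symmetric
matrix $\beta$ (Theorem 5.2).

We know of no earlier classification of these spaces, but several
ingredients have precedents. The duals of such spaces were studied in
[BK12] and [BD18]. The principle that a nonlinear functional rarely
admits two non-nested conditionings appears in Gorman's theorem [G68]
and in the theorem on mutual independence in [HL14]. Song [S19, S26]
perturbs the volatility while keeping the law weakly close to a fixed
one, and then uses the continuity of $P\mapsto E_P\xi$. We combine this
idea with Blackwell's approachability strategy [B56], using controls
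from the two spaces at once. Degenerate $G$ and isometries for $p=1$ are
not treated here.

Section 2 collects the tools. Section 3 describes the isometries, and
section 4 recovers the filtration. Section 5 contains the classification
and examples.

\section{Preliminary}

\subsection{$G$-expectation and symmetric $G$-martingales}

Let $S_d$ be the space of symmetric $d\times d$ matrices, with
$\eta\cdot a=\tr(\eta a)$. We write $z^*$ for the transpose of $z$.
\emph{Throughout, $\Gamma\subset S_d$ is a compact convex set of positive
definite matrices with more than one point}, and
$G(\eta)=\frac12\max_{a\in\Gamma}\eta\cdot a$. All Banach spaces are real.

Let $0<T<\infty$ and $\Omega=\Omega_T=C_0([0,T];\mathbb R^d)$. Let $B$ be
the canonical process and $\cF_t=\sigma(B_r:r\le t)$. Denote by $\cP$ the
set of laws under which $B$ is a martingale with
$d\qv B_t=a_tdt$, $a_t\in\Gamma$. Dyadic sums give an adapted version of
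$\qv B$ valid for all these laws. Put $c(F)=\sup_{P\in\cP}P(F)$. A set is
polar if $c(F)=0$, and q.s. means outside a polar set. Let $L_{ip}$ be
the space of bounded Lipschitz cylinder functions.

\st{Theorem 2.1} ([DHP11], [DNS12]) The set $\cP$ is convex and weakly
compact, and the $G$-expectation is $\hat E=\sup_{P\in\cP}E_P$. The space
$L^p_G=L^p_G(\Omega_T)$ is the closure of $L_{ip}$ for the norm
$\hat E(|\xi|^p)^{1/p}$, in the Borel functions modulo q.s. equality.
$\Box$

\medskip
By uniform approximation, $P\mapsto E_P\xi$ is continuous on $\cP$ for
each $\xi\in L^1_G$.

Let $L^0_G$ be the closure of $L_{ip}$ for convergence in capacity. It is
stable under continuous functions of finitely many variables, and its
bounded elements belong to every $L^p_G$. If $w\in L^0_G$ and $w\neq0$
q.s., then $1/w\in L^0_G$. Indeed, Dini's theorem gives
$\hat E(1-n|w|)^+\to0$.

A \emph{simple process} is an adapted step process on a deterministic
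partition, with coefficients in $L_{ip}$. Let $\mathcal H$ consist of the
progressive processes $Z$ such that $\int_0^T|Z-\zeta^k|^2dt\to0$ in
capacity for some simple $\zeta^k$. Let $\mathcal S$ consist of the
adapted, q.s. continuous processes $L$ such that
$\sup_t|L_t-\zeta^k_t|\to0$ in capacity for some simple $\zeta^k$.
Approximation shows that $\mathcal S$ is an algebra, that
$\mathcal S\cdot\mathcal H\subset\mathcal H$, and that
$\int Z\,d\qv B\,Z^*\in\mathcal S$ for $Z\in\mathcal H$. If
$L\in\mathcal S$ and $\inf_tL_t>0$ q.s., Dini's theorem gives
$1/L\in\mathcal S$.

\st{Lemma 2.2} Let $V\in L^0_G$ and $N_s\in L^0_G$, $0\le s\le S$. Suppose
that q.s. the difference quotients of $N$ lie in a fixed compact subset
of $(0,\infty)$. Then ${\rm Leb}\{s\le S:N_s<V\}\in L^1_G$.

{\bf Proof.} This variable is the uniform limit of
$\int_0^S1\wedge n(V-N_s)^+ds$. Each of these integrals is the uniform
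limit of its Riemann sums. $\Box$

\medskip
We need a variant, in capacity, of the representation of symmetric
$G$-martingales in [S11, Theorems 4.6 and 4.8].

\st{Lemma 2.3} Let $\xi\in L^1_G$, with $E_P\xi$ independent of $P\in\cP$.
There are $(\xi_t)\in\mathcal S$ and $\phi\in\mathcal H$ such that, under
every $P\in\cP$,
$$\xi_t=E_P(\xi|\cF_t)=\hat E(\xi)+\int_0^t\phi\,dB.$$

{\bf Proof.} Choose $\xi^k\in L_{ip}$ with $\hat E|\xi^k-\xi|\le4^{-k}$.
By Peng's decomposition [S11, Theorem 2.18],
$\xi^k=\hat E(\xi^k)+\int_0^TZ^kdB-K^k_T$, where $K^k_T\ge0$ and the
integral is an $L^2_G$ limit of integrals of simple processes. We have
$\hat E(K^k_T)=\hat E(\xi^k)+\hat E(-\xi^k)\le2\cdot4^{-k}$. Hence there are
simple $\zeta^k$ for which $I^k=\int\zeta^kdB$ satisfies
$\hat E|\xi-\hat E(\xi)-I^k_T|\le5\cdot4^{-k}$. The weak type inequalities
of Doob and Burkholder, applied under each $P$, give
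$$c\Big(\sup_t|I^{k+1}_t-I^k_t|+\qv{I^{k+1}-I^k}_T^{1/2}>2^{-k}\Big)
\le C2^{-k}.$$
So $I^k$ converges uniformly in $t$ and $\zeta^k$ converges in $L^2(dt)$,
both q.s. and in capacity. The limits give the result. $\Box$

\subsection{Extreme measures}

Let $\cP_e$ be the set of extreme points of $\cP$. A superscript $P$ on a
$\sigma$-field denotes augmentation by all $P$-null sets. We use three
standard facts.

(E1) By Choquet's theorem, every $P\in\cP$ is a mixture of elements of
$\cP_e$. In particular, a Borel set which is null for all $P\in\cP_e$ is
polar.

(E2) The set $\cP$ is a face of the set of martingale laws. The
Jacod--Yor theorem [J79, Chapter XI] therefore says that $P\in\cP$ is
extreme if and only if every element of $L^2(P)$ is a constant plus an
integral with respect to $B$. In that case all local martingales of the
usual augmentation have this form, and are continuous. Consequently
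$(\cF^P_t)$ is right-continuous, and $\cF^P_{\tau-}=\cF^P_\tau$ for every
stopping time $\tau$.

(E3) Let $P,R\in\cP$ and $F\in\cF_t$. If $h\ge0$ is $\cF_t$-measurable and
$hR=1_FP$ on $\cF_t$, then $1_{F^c}P+hR\in\cP$. One checks the martingale
property separately before and after $t$.

\medskip
If $P,R\in\cP_e$ agree on $\cF_t$ and $F\in\cF_t$, then
$1_{F^c}P+1_FR\in\cP_e$. This follows from (E2) by representing a
variable first after $t$ and then before $t$. Let $P^{t,\gamma}$ be the
law which follows $P$ until $t$ and continues with an independent
Brownian motion of covariance $\gamma\in\Gamma$. For the same reason, it
is extreme when $P$ is.

\st{Lemma 2.4} Let $P\in\cP_e$.

i) For $Q\in\cP$, the density $\rho$ of the absolutely continuous part of
$Q$ with respect to $P$ satisfies $\rho\le1$. In particular, $Q\ll P$
implies $Q=P$.

ii) For $t<T$ there are $Q\in\cP_e$ and $D\in\cF_{t+}$ such that $Q=P$ on
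$\cF_t$, $P(D)=0$ and $Q(D)=1$.

{\bf Proof.} i) Let $y$ be the density process of $P$ with respect to
$(P+Q)/2$. Since $B$ is a martingale under both measures, $[y,B]=0$. Under
$P$, the process $\rho_t=2/y_t-1$ is a nonnegative supermartingale with
$\rho_T=\rho$, and $[\rho,B]=0$ by It\^o's formula. By (E2) its local
martingale part is constant. So $\rho\le\rho_0$, and $\rho_0$ is a
constant not exceeding $1$.

ii) Take $\gamma_0\ne\gamma_1$ in $\Gamma$. Let $D_i\in\cF_{t+}$ be the
event that $\qv B_r-\qv B_t=(r-t)\gamma_i$ for all rational $r>t$ close
enough to $t$. By (E2), $D_0$ is $P$-a.s. equal to some $F\in\cF_t$. Take
$Q=1_FP^{t,\gamma_1}+1_{F^c}P^{t,\gamma_0}$ and
$D=(F\cap D_1)\cup(F^c\cap D_0)$. $\Box$

\section{Isometries of $L^p_G$}

Fix $1<p<\infty$ and put $q=p/(p-1)$. We shall recognize the extreme
measures in the geometry of the dual space. The first lemma is of a known
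type (see [BK12], [BD18]), and we include its short proof.

\st{Lemma 3.1} The unit ball of $(L^p_G)^*$ consists of the signed
measures $fP$ with $P\in\cP$ and $E_P|f|^q\le1$.

{\bf Proof.} These measures lie in the ball by H\"older's inequality.
Conversely, let $\|\mu\|\le1$. Then
$$\inf_\xi\max_{P\in\cP}\Big\{\frac1pE_P|\xi|^p+\frac1q-\mu(\xi)\Big\}\ge0.$$
The expression is convex in $\xi$, and affine and continuous in $P$. By
the minimax theorem, a single $P$ makes it nonnegative for all $\xi$.
Rescaling $\xi$ gives $\mu(\xi)\le\|\xi\|_{L^p(P)}$. $\Box$

\medskip
For $P\in\cP_e$ put $H_P=\{\mu\in(L^p_G)^*:\mu\ll P\}$.

\st{Lemma 3.2} The map $f\mapsto fP$ is an isometry of $L^q(P)$ onto
$H_P$. A functional of norm one is an extreme point of the dual ball if
and only if it lies in some $H_P$.

{\bf Proof.} Suppose $fP=gQ$ with $P\in\cP_e$ and $Q\in\cP$. Let $\rho$ be
as in Lemma 2.4. Then $f=g\rho$, and
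\begin{equation}\label{norm}
E_Q|g|^q=E_P\big[|f|^q\rho^{1-q};\,f\ne0\big]\ge E_P|f|^q.
\end{equation}
Together with Lemma 3.1, this proves the first assertion.

Let $E_P|f|^q=1$ and $fP=\frac12(g_1Q_1+g_2Q_2)$, where
$E_{Q_i}|g_i|^q\le1$. Put $Q=\frac12(Q_1+Q_2)$ and
$g=\frac12\sum_ig_i\,dQ_i/dQ$. By \eqref{norm} and convexity,
$$1\le E_Q|g|^q\le\tfrac12\textstyle\sum_iE_{Q_i}|g_i|^q\le1.$$
Strict convexity gives $g_iQ_i=gQ_i\ll|f|P$. Equality in \eqref{norm}
gives $\rho=1$ and $g=f$ on $\{f\ne0\}$, $P$-a.s. The densities $\rho_i$
associated with $Q_i$ are at most $1$ and have average $\rho$, so they
equal $1$ there. Hence $g_iQ_i=fP$, and $fP$ is extreme.

Conversely, let $\mu=gQ$ be extreme, with $E_Q|g|^q=1$. Write
$Q=\int P\,\nu(dP)$ as in (E1). Then
$$1=\|\mu\|\le\int\|g\|_{L^q(P)}\nu(dP)
\le\Big(\int E_P|g|^q\,\nu(dP)\Big)^{1/q}=1.$$
Thus $gP$ is in the dual ball for $\nu$-a.e. $P$. The barycentre $\mu$ of
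these points is extreme, so $\mu=gP$ for $\nu$-a.e. $P$. $\Box$

\medskip
From now on, primes refer to a second space, with data $d',\Gamma',T'$.

\st{Theorem 3.3} Let $U:L^p_{G'}(\Omega')\to L^p_G(\Omega)$ be a surjective
linear isometry. Put $w=U1$ and $W=|w|^p$. Then $w\ne0$ q.s., and there
are Borel maps $X:\Omega\to\Omega'$ and $Y:\Omega'\to\Omega$, q.s. inverse
to each other, such that
$$U\xi=w\cdot\xi\circ X.$$
The map $P\mapsto P':=(WP)\circ X^{-1}$ is an affine bijection of $\cP$
onto $\cP'$.

{\bf Proof.} 1. Fix $P\in\cP_e$. The separable Banach space $U^*H_P$
contains a measure which dominates all its elements. To see this, take
$(\mu_k)$ dense in its unit sphere, and independent $t_k$ uniform on
$[0,2^{-k}]$. By Fubini's theorem, almost surely the density of
$\sum t_k\mu_k$ with respect to $\sum2^{-k}|\mu_k|$ is nonzero almost
everywhere.

Since $U^*$ preserves extreme points, Lemma 3.2 puts this measure in some
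$H_{P'}$, $P'\in\cP'_e$. Hence $U^*H_P\subset H_{P'}$. The same argument for
$U^{-1}$ gives $H_P\subset(U^*)^{-1}H_{P'}\subset H_R$ for some $R\in\cP_e$,
and $R=P$ by Lemma 2.4. We obtain a bijection $P\mapsto P'$ between the
extreme measures, with $U^*H_P=H_{P'}$. By duality, $U$ induces a
surjective isometry $U_P:L^p(P')\to L^p(P)$.

2. For $R\in\cP_e$, the space $H_P\cap H_R$ consists of the elements of
$H_P$ carried by the set where $R$ has positive density with respect to
$P$. Every $F\in\cF_t$ with $t<T$ arises as such a set: take
$R=1_FP+1_{F^c}Q$, with $Q$ from Lemma 2.4 ii). By step 1 there are Borel
sets $F',F''$ with
$$U^*(1_FH_P)=1_{F'}H_{P'},\qquad U^*(1_{F^c}H_P)=1_{F''}H_{P'}.$$
The direct sum of these spaces is $H_{P'}$, so $F'$ and $F''$ are
complementary, $P'$-a.s. Taking adjoints,
\begin{equation}\label{band}
U_P(1_{F'}\xi)=1_FU_P\xi,\qquad\xi\in L^p(P').
\end{equation}
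Every $F\in\cF_T$ is a limit in measure of such sets $F_n$. The
indicators $1_{F_n'}=U_P^{-1}(1_{F_n}w)$ then converge. So every
$F\in\cF_T$ has an $F'$ satisfying \eqref{band}. By symmetry every Borel
set $F'$ occurs.

Thus $F'\mapsto F$ is an isomorphism of Boolean algebras modulo null
sets, and $P'(F')=E_P(W1_F)$. It follows that $w\ne0$, $P$-a.s. It also
follows that $\xi\mapsto U_P\xi/w$ is the map on functions induced by an
isomorphism of the measure algebras of $P'$ and $WP$.

3. For rational $s\le T'$ define $X_s=UB'_s/w$, coordinatewise. This
definition does not involve $P$. Under $WP$, the family $(X_s)$ has the
law of $(B'_s)$ under $P'$. By (E1) it extends q.s. to a continuous path
$X$. We set $X=0$ on the exceptional set. Step 2 and (E1) give
$U\xi=w\cdot\xi\circ X$ q.s., and $(WP)\circ X^{-1}\in\cP'$ for every
$P\in\cP$. In particular, preimages of polar sets under $X$ are polar.

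In the same way $U^{-1}\xi=w'\cdot\xi\circ Y$. Apply $UU^{-1}$ to $1$ and to
the coordinates of $B$. This gives $w\cdot w'\circ X=1$ and
$Y\circ X={\rm id}$, q.s. The symmetric identities hold as well, so the
two induced maps on measures are inverse to each other. $\Box$

\section{Recovering the filtration}

We keep the notation of Theorem 3.3 and put $\cG_s=\sigma(X_r:r\le s)$.
Transporting (E3) from $\cP'$ gives the following rule. If $P,R\in\cP$,
$J\in\cG_s$, and $h\geq0$ is $\cG_s$-measurable, then
\begin{equation}\label{paste}
hWR=1_JWP\ \text{ on }\cG_s\quad\Longrightarrow\quad1_{J^c}P+hR\in\cP.
\end{equation}
This rule forces $\cG_s$ to be the past of a stopping time.

\st{Lemma 4.1} For $P\in\cP_e$ and $s\le T'$, there is an
$(\cF_t^P)$-stopping time $\tau\le T$ with $\cG^P_s=\cF^P_\tau$.

{\bf Proof.} Write $\cG=\cG_s$. Fix $t<T$, and take $Q,D$ from Lemma 2.4.
The Lebesgue decomposition on $\cG$ gives $C_t\in\cG$ and a
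$\cG$-measurable $h\ge0$ such that $Q(C_t^c)=0$ and $1_{C_t}WP=hWQ$ on
$\cG$.

1. \emph{Every $J\in\cG$ with $J\subset C_t$ belongs to $\cF^P_t$.}
By \eqref{paste}, $R=1_{J^c}P+1_JhQ$ is in $\cP$. Moreover
$1_{D^c}R=1_{J^c}P$. For $t<r<u$ and $F\in\cF_r$,
$$E_P[1_{J^c}1_F(B_u-B_r)]=E_R[1_{D^c\cap F}(B_u-B_r)]=0.$$
So $1_{J^c}$ is orthogonal in $L^2(P)$ to all stochastic integrals over
$(t,T]$. The claim follows from (E2).

2. \emph{For every $F\in\cF_t$, the set $F\setminus C_t$ belongs to
$\cG^P$.} Put $g=E_{WP}(1_F|\cG)$ and $J=C_t^c\cap\{g>\varepsilon\}$. Apply
\eqref{paste} with $R=1_FP+1_{F^c}Q$ and the function $1_J/g$. Since
$Q(J)=0$, we obtain
$$(1_{J^c}+1_{J\cap F}/g)P\in\cP.$$
By Lemma 2.4 this measure equals $P$. Hence $1_F=g$ a.s. on $J$. Let
$\varepsilon\downarrow0$, and note that $1_F=0$ a.s. on $\{g=0\}$. We get
$1_F=g$ a.s. on $C_t^c$.

3. Let $t<u<T$ and $J=C_t\setminus C_u$. The variable $1_J(B_u-B_t)$ is
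$\cG^P$-measurable by step 2. By step 1, both it and $1_J$ are
$\cF^P_t$-measurable. The martingale property makes it zero, and
non-degeneracy gives $P(J)=0$. So $C_t$ increases with $t$, up to null
sets.

Let $\tau$ be the infimum of the rational $t<T$ with $\omega\in C_t$, and
$\tau=T$ if there is none. This is a $\cG$-measurable stopping time, and
$\{\tau<t\}\subset C_t\subset\{\tau\le t\}$ a.s. Steps 1 and 2 give
$\cF^P_{\tau-}\subset\cG^P\subset\cF^P_\tau$. Now use (E2). $\Box$

\medskip
We next construct one time change which works for all $P$. The variables
$W$ and $WX_{T'}={\rm sgn}(w)|w|^{p-1}UB'_{T'}$ belong to $L^1_G$. Their
means are $1$ and $0$ under every $P$. Lemma 2.3 gives the corresponding
martingales $W_t=1+\int_0^t\psi\,dB$ and $\Xi_t=\int_0^t\phi\,dB$. Since
$W>0$ q.s., also $\inf_tW_t>0$ q.s. Set
$$M_t=\Xi_t/W_t,\qquad Z_t=(\phi_t-M_t\psi_t)/W_t.$$
Then $M\in\mathcal S$, and $Z\in\mathcal H$ takes values in the
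$d'\times d$ matrices. For every $P\in\cP$, the formulas of Bayes and
It\^o give
$$M_t=E_{WP}(X_{T'}|\cF_t),\qquad\qv M_t=\int_0^tZ_ra_rZ_r^*\,dr.$$
Put $\qv X=\qv{B'}\circ X$ and $N=\tr\qv X$. Then
$N_s=U(\tr\qv{B'}_s)/w\in L^0_G$. Define
$$A_t={\rm Leb}\{s\le T':N_s<\tr\qv M_t\}.$$
By Lemma 2.2, $A_t\in L^1_G$. Along each path $A$ is a Lipschitz function
of $\tr\qv M$, so it is q.s. absolutely continuous. Let $A'$ be the
analogous process for $U^{-1}$, and put $\tau_s=A'_s\circ X$.

\st{Theorem 4.2} i) Quasi-surely, $A$ is an increasing homeomorphism of
$[0,T]$ onto $[0,T']$ with inverse $\tau$, and
\begin{equation}\label{clock}
X_{A_t}=M_t,\qquad\qv X_{A_t}=\int_0^tZ_ra_rZ_r^*\,dr,\qquad t\le T.
\end{equation}

ii) Up to q.s. equality, $A_t$ is $\cF_t$-measurable and $\tau_s$ is
$\cG_s$-measurable.

iii) There is a polar set such that, for all $\omega,\tilde\omega$ outside
it and all $t$,
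$$\omega=\tilde\omega\text{ on }[0,t]\quad\Longleftrightarrow\quad
X(\omega)=X(\tilde\omega)\text{ on }[0,A_t(\omega)].$$
In this case $A_t(\omega)=A_t(\tilde\omega)$.

{\bf Proof.} i) By (E1) it suffices to work under a fixed $P\in\cP_e$.
Apply Lemma 4.1 to $U^{-1}$ and pull back by $X$. This gives
$(\cG^P_s)$-stopping times $\sigma_t$ with $\cF^P_t=\cG^P_{\sigma_t}$.
Optional sampling under $WP$ yields $X_{\sigma_t}=M_t$. In particular
$\sigma_0=0$. For $t\le u$,
$$X_{\sigma_t}=E_{WP}(X_{\sigma_t}|\cG^P_{\sigma_u})
=X_{\sigma_t\wedge\sigma_u},$$
so $\sigma_t\le\sigma_u$ by non-degeneracy. The process
$$N_{\sigma_t}-\tr\qv M_t
=(|M_t|^2-\tr\qv M_t)-(|X_{\sigma_t}|^2-N_{\sigma_t})$$
is an $(\cF^P_t)$-martingale under $WP$. It has a continuous version, by
(E2) and the continuity of $(W_t)$. That version starts at $0$ and has
finite variation, as one sees along rational times. So it vanishes, and
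$\sigma_t=A_t$ a.s. This proves \eqref{clock}, and
$\cF^P_t=\cG^P_{A_t}$.

By symmetry, $\cG^P_s=\cF^P_{\tau_s}$. If $L$ is a continuous
$(\cF_t^P)$-martingale under $P$, then $L_{\tau_s}=E_P(L_T|\cG^P_s)$ is
continuous in $s$. Hence $L_{\tau_{A_t}}=E_P(L_T|\cG^P_{A_t})=L_t$. Take
$L=B$ and $L=|B|^2-\tr\qv B$. As $\tr\qv B$ is strictly increasing, we get
$\tau_{A_t}=t$. By symmetry, $A_{\tau_s}=s$.

ii) We know that $A_t$ is $\cF^P_t$-measurable for each $P\in\cP_e$. We
need a version independent of $P$. Fix $t<r\le T$ and $\gamma\in\Gamma$.
For $P\in\cP_e$ put
$$Q=P^{r,\gamma},\qquad F=\{B^1_r>B^1_t\},\qquad R=1_FP+1_{F^c}Q.$$
The measures $P,Q,R$ are extreme and agree on $\cF_r$. Let $f_P,f_Q,f_R$
be $\cF_t$-measurable versions of $A_t$ under them. Then $f_P=f_R$ a.s. on
$F$, and $f_Q=f_R$ a.s. on $F^c$. Since $0<P(F|\cF_t)<1$ a.s., all three
agree $P$-a.s. Therefore
$$A_t(\omega)=E\big[A_t(\omega\otimes_r\gamma^{1/2}\bar B)\big]
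\qquad\text{for $P$-a.e. }\omega.$$
Here $\bar B$ is a standard Brownian motion and $\otimes_r$ is
concatenation at time $r$. The right side is $\cF_r$-measurable and does
not depend on $P$. By (E1) the identity holds q.s. Letting $t\uparrow r$
along a sequence proves the claim for $A_r$. The claim for $\tau$ follows
by symmetry.

iii) Remove the polar sets on which i), $Y\circ X={\rm id}$, the
identities in ii) for rational times, or their counterparts for $U^{-1}$
fail. If $\omega=\tilde\omega$ on $[0,t]$, then by continuity $A$ and $M$
agree on $[0,t]$ for the two paths. Now \eqref{clock} gives the direct
implication. The converse is the same statement for $Y$, together with
$\tau_{A_t}=t$. $\Box$

\medskip
We can now prescribe the covariance of $X$ without changing the past of
$B$.

\st{Corollary 4.3} Let $P\in\cP$, $t<T$ and $\gamma'\in\Gamma'$. There is
$\tilde P\in\cP$ which agrees with $P$ on $\cF_t$ and under which
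$d\qv M=\gamma'dA$ on $[t,T]$.

{\bf Proof.} Work under $WP$, and add an independent Brownian motion
$\bar B$. Since $\{A_t\le s\}=\{\tau_s\ge t\}$ a.s., $A_t$ is a
$(\cG^P_s)$-stopping time. Hence
$$\tilde X_s=X_{s\wedge A_t}+(\gamma')^{1/2}(\bar B_s-\bar B_{s\wedge A_t})$$
has its law in $\cP'$. By Theorem 3.3, the law of $\tilde B=Y(\tilde X)$ is
$W\tilde P$ for some $\tilde P\in\cP$, and $X(\tilde B)=\tilde X$ a.s.
Theorem 4.2 iii) shows that $\tilde B=B$ on $[0,t]$ and
$A_t(\tilde B)=A_t$, a.s. Thus $W_t\tilde P=W_tP$ on $\cF_t$, and so
$\tilde P=P$ there. The last assertion follows from \eqref{clock}. $\Box$

\section{Classification of $G$-expectation spaces}

\subsection{The classification theorem}

\st{Definition 5.1} i) Two $G$-expectation spaces are \emph{isomorphic} if
there are Borel maps $X:\Omega\to\Omega'$ and $Y:\Omega'\to\Omega$ with the
following properties. They are q.s. inverse to each other, they carry
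$\cP$ into $\cP'$ and $\cP'$ into $\cP$, and their coordinates belong to
$L^0_G$ and $L^0_{G'}$ respectively.

ii) The sets $\Gamma$ and $\Gamma'$ are \emph{projectively equivalent} if
$d=d'$ and there are an invertible matrix $z$, a number $\alpha\ne0$ and
$\beta\in S_d$ such that
\begin{equation}\label{proj}
\alpha+\beta\cdot a>0\ \text{ on }\Gamma,\qquad
\Gamma'=\Big\{\frac{zaz^*}{\alpha+\beta\cdot a}:a\in\Gamma\Big\}.
\end{equation}

For an isomorphism, $\xi\mapsto\xi\circ X$ preserves the sublinear
expectation and all pointwise operations. It maps $L^0_{G'}$ onto $L^0_G$,
and $L^r_{G'}$ isometrically onto $L^r_G$ for every $r\ge1$. In particular
isomorphisms can be composed.

\st{Theorem 5.2} For any horizons $T,T'$ and any $1<p<\infty$, the
following are equivalent.

i) There is a distance preserving bijection between $L^p_G(\Omega_T)$ and
$L^p_{G'}(\Omega'_{T'})$.

ii) There is a $G'$-Brownian motion $(X_s)_{s\le T'}$ with coordinates in
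$L^p_G(\Omega_T)$ whose bounded Lipschitz cylinder functions are dense in
$L^p_G(\Omega_T)$.

iii) The two $G$-expectation spaces are isomorphic.

iv) The sets $\Gamma$ and $\Gamma'$ are projectively equivalent.

\medskip
In ii) we only ask that $X$ have the same finite-dimensional sublinear
distributions as $B'$. The implications
iii)$\Rightarrow$ii)$\Rightarrow$i) are immediate.

\medskip
{\bf Proof of iv)$\Rightarrow$iii).} Definition 5.1 i) also makes sense
for infinite horizons, and we first reduce to that case. Put
$f(t)=t/(T-t)$. The formulas
$$X_{f(t)}=\int_0^t\dot f(r)^{1/2}dB_r,\qquad
Y_t=\int_0^t\dot f(r)^{-1/2}dB'_{f(r)},\qquad t<T,$$
are defined pathwise by integration by parts. They are inverse to each
other, and they preserve the class of martingales with covariance in
$\Gamma$. The limit $Y_T$ exists q.s. and in capacity. So the spaces with
horizons $T$ and $\infty$ are isomorphic.

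Now let $T=T'=\infty$. The process $A_t=\alpha t+\beta\cdot\qv B_t$ has
slopes in a compact subset of $(0,\infty)$. Let $\tau$ be its inverse and
put $X_s=zB_{\tau_s}$. The stopping time $\tau_s$ is bounded, and belongs
to $L^1_G$ by Lemma 2.2. Approximating $B$ by its piecewise linear
interpolations shows that $X_s\in L^0_G$. Under each $P\in\cP$, $X$ is a
martingale with covariance $zaz^*/(\alpha+\beta\cdot a)$, evaluated at
$\tau_s$. So its law is in $\cP'$.

The pair $(s,\qv X_s)$ is the image of $(\tau_s,\qv B_{\tau_s})$ under the
linear map $(x,u)\mapsto(\alpha x+\beta\cdot u,zuz^*)$. The inverse linear
map has the same form. Applying the construction to it gives the inverse
of $X$. $\Box$

\subsection{Necessity of projective equivalence}

Assume i). By the Mazur--Ulam theorem there is a surjective linear
isometry, so sections 3 and 4 apply. Put $\lambda_t=dA_t/dt$. By
\eqref{clock}, under every $P\in\cP$,
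\begin{equation}\label{rate}
Z_ta_tZ_t^*\in\lambda_t\Gamma',\qquad0\le\lambda_t\le C|Z_t|^2,
\qquad dt\times P\text{-a.e.}
\end{equation}
Since $A_T=T'$, we have $\lambda_t>0$ on a set of positive measure. There
$Z_t$ has rank $d'$. Hence $d\ge d'$, and $d=d'$ by symmetry.

We do not know that $\lambda_t$ is an affine function of $a_t$. Instead we
shall show that, if \eqref{proj} fails, the clock $A$ can be made to run
fast or slow while the law stays close to one fixed Gaussian law.

A \emph{move} is either a choice of $\gamma\in\Gamma$ (first kind) or a
choice of $\gamma'\in\Gamma'$ (second kind). Its \emph{outcomes at a matrix
$z$} are the pairs $(a,\lambda)\in\Gamma\times[0,\infty)$ such that
$$a=\gamma,\ zaz^*\in\lambda\Gamma'\quad\text{(first kind)},\qquad
zaz^*=\lambda\gamma'\quad\text{(second kind)}.$$
Let $\mathcal L$ be the linear span of $\Gamma-\Gamma$.

\st{Lemma 5.3} There is $\gamma_*\in\Gamma$ with the following property.
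Let $z$ be invertible, and suppose that no
$(\alpha,\beta)\in\mathbb R\times S_d$ satisfies \eqref{proj} with this $z$.
Then there are $m\in\mathbb R$, $\delta>0$, a bounded open neighbourhood
$O$ of $z$, and a Borel rule which assigns one of finitely many moves to
each $(\theta,\eta)\in\mathbb R\times\mathcal L$, such that
\begin{equation}\label{gain}
\theta(\lambda-m)-\eta\cdot(a-\gamma_*)\ge\delta(|\theta|+|\eta|)
\end{equation}
for all outcomes of that move at all matrices in $O$. For $\theta=0$ this
holds at every matrix.

{\bf Proof.} 1. Consider the compact convex set
$$\Sigma=\{(u,x):\tr u=1,\ x>0,\ u/x\in\Gamma\}.$$
Let $(u_i)_{i\ge1}$ be dense in its projection $\{a/\tr a:a\in\Gamma\}$.
Write the fibre over $u_i$ as $[x_i-r_i,x_i+r_i]$. These fibres are dense
in $\Sigma$. Indeed, for $k\in\Sigma$ and $0<\varepsilon<1$, the projection
of $(1-\varepsilon)k+\varepsilon\Sigma$ contains some $u_i$. Put
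$$\bar x=\sum2^{-i}x_i,\qquad\gamma_*=\bar x^{-1}\sum2^{-i}u_i\in\Gamma.$$

Suppose $\eta\in\mathcal L$ and $\eta\cdot(a-\gamma_*)\ge0$ on $\Gamma$. The
linear function $\eta\cdot(u-x\gamma_*)$ is then nonnegative on $\Sigma$,
and its weighted sum over the midpoints $(u_i,x_i)$ is zero. So it
vanishes at these midpoints, on their fibres, and hence on $\Sigma$. Thus
$\eta=0$. Consequently, for $\theta=0$ and $\eta\ne0$, some move of the
first kind makes the left side of \eqref{gain} positive.

2. We choose $m$ so that, for every $(\theta,\eta)$ with $\theta\ne0$, some
move makes the left side positive on all its outcomes at $z$. If some
move has no outcome at $z$, take that move and $m=0$. Otherwise the
compact convex set
$$\Sigma'=\{(u,y):\tr u=1,\ y>0,\ zuz^*/y\in\Gamma'\}$$
has the same projection as $\Sigma$. Its fibres $[y_i-r'_i,y_i+r_i']$ over
the $u_i$ are dense in $\Sigma'$, as before. Put
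$m=\bar x^{-1}\sum2^{-i}y_i$.

The outcomes with $a$ proportional to $u_i$ are
$(a,\lambda)=(u_i/x,y/x)$, with $x$ and $y$ in the two fibres. A move of
the first kind fixes $x$, and a move of the second kind fixes $y$. With
$\kappa=\eta\cdot\gamma_*-\theta m$, the left side of \eqref{gain} equals
$$(\theta y+\kappa x-\eta\cdot u_i)/x.$$
Let $f_i=\theta y_i+\kappa x_i-\eta\cdot u_i$. Our choices give
$\sum2^{-i}f_i=0$. By fixing a suitable endpoint of one of the two fibres,
we can ensure that the numerator is at least
$$f_i+\big|\,|\kappa|r_i-|\theta|r_i'\,\big|.$$
If none of these numbers is positive, then $f_i=0$ and
$|\kappa|r_i=|\theta|r_i'$ for every $i$. The linear map
$(u,x)\mapsto(u,(\eta\cdot u-\kappa x)/\theta)$ then maps the fibres of
$\Sigma$ over the $u_i$ onto those of $\Sigma'$. By density and compactness
it maps $\Sigma$ onto $\Sigma'$. This is \eqref{proj} with
$\alpha=-\kappa/\theta$ and $\beta=\eta/\theta$, which was excluded.

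3. The outcomes of a fixed move have a closed graph as a function of the
matrix, and are locally bounded. So each strict inequality above
persists, with a positive margin, in a neighbourhood of
$(\theta,\eta,z)$. Cover the sphere $|\theta|+|\eta|=1$ by finitely many
such neighbourhoods. Its subset $\theta=0$ is covered separately, with
the moves of step 1. Extend the resulting rule by homogeneity, using any
move at $(0,0)$. $\Box$

\medskip
{\bf Proof of i)$\Rightarrow$iv).} Let $P_*$ be the law of Brownian motion
with covariance $\gamma_*$. Choose an invertible $z$ in the support of the
distribution of $Z$ under $dt\times P_*$. This is possible by the rank
argument after \eqref{rate}. Suppose that no $(\alpha,\beta)$ satisfies
\eqref{proj} with this $z$, and apply Lemma 5.3.

1. Choose a Lipschitz function $0\le\chi\le1$ with compact support in $O$
and $\chi(z)=1$. Put
$$\xi=\int_0^T\chi(Z_t)(dA_t-m\,dt),\qquad\ell=\int_0^T\chi(Z_t)dt.$$
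Both variables are bounded, by \eqref{rate}, and $E_{P_*}\ell>0$. They
belong to $L^1_G$. To check this, let $\zeta^k$ be simple processes
approximating $Z\in\mathcal H$. Replacing $Z$ by $\zeta^k$ gives elements
of $L^1_G$. For any $j$, the error is at most a constant times
$$\int_0^T|Z-\zeta^j|^2dt
+(1+\|\zeta^j\|_\infty^2)\int_0^T1\wedge|Z-\zeta^k|\,dt.$$
This tends to zero in capacity if we let $k\to\infty$ and then
$j\to\infty$.

2. Fix a sign $\epsilon\in\{-1,1\}$ and $n\ge1$. Choose a simple process
$\zeta$, on a partition $(t_i)$ of mesh at most $n^{-2}$, with
$\hat E\int_0^T1\wedge|Z-\zeta|\,dt\le n^{-2}$. Put
$\Delta_t=\qv B_t-t\gamma_*\in\mathcal L$. On $[t_i,t_{i+1}]$ we play the
move assigned to
$$(\theta_i,\eta_i)=(\epsilon\chi(\zeta_{t_i}),\,n\Delta_{t_i}).$$
More precisely, we modify a law $P\in\cP$ successively at the times $t_i$.
A move of the first kind is realized by $P^{t_i,\gamma}$, and one of the
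second kind by Corollary 4.3. These finitely many laws are pasted by (E3)
along the $\cF_{t_i}$-measurable events on which each move is selected.
The processes $\qv B,\qv M,A$ are q.s. adapted, so later modifications do
not affect earlier intervals. We obtain $P_n\in\cP$ under which, for
a.e. $t$, the pair $(a_t,\lambda_t)$ is an outcome at $Z_t$ of the selected
move.

3. We claim that, $dt\times P_n$-a.e.,
\begin{equation}\label{track}
\begin{split}
\epsilon\chi(Z_t)(\lambda_t-m)-n\Delta_t\cdot(a_t-\gamma_*)
\ge{}&\delta\chi(Z_t)+\delta n|\Delta_t|\\
&-Cn\big(n^{-2}+1\wedge|Z_t-\zeta_t|\big),
\end{split}
\end{equation}
where $C$ does not depend on $n$. Fix $0<r<1$ smaller than the distance
from the support of $\chi$ to $O^c$. If $|Z_t-\zeta_t|\ge r$, the claim
holds because all terms other than the error term are $O(n)$.

Suppose $|Z_t-\zeta_t|<r$ and $t\in[t_i,t_{i+1})$. Then either $Z_t\in O$,
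or $\chi(Z_t)=\theta_i=0$. In both cases \eqref{gain} holds for
$(\theta_i,\eta_i)$. Replacing $\eta_i$ by $n\Delta_t$ costs at most $C/n$.
Replacing $\theta_i$ by $\epsilon\chi(Z_t)$ costs at most $C|Z_t-\zeta_t|$,
since $\lambda_t$ is bounded when $Z_t\in O$. This proves \eqref{track}.

Now $\int_0^T\Delta_t\cdot(a_t-\gamma_*)dt=\frac12|\Delta_T|^2\ge0$.
Integration of \eqref{track} gives
$$\epsilon E_{P_n}\xi\ge\delta E_{P_n}\ell
+\delta nE_{P_n}\int_0^T|\Delta_t|dt-\frac Cn.$$
As $\xi$ is bounded, $E_{P_n}\int_0^T|\Delta_t|dt\to0$. The last integral
belongs to $L^1_G$, so $\Delta=0$ under every weak limit point of $(P_n)$.
L\'evy's theorem gives $P_n\to P_*$. By step 1,
$$\epsilon E_{P_*}\xi\ge\delta E_{P_*}\ell>0.$$
This cannot hold for both signs. Hence \eqref{proj} holds for some
$\alpha\in\mathbb R$ and $\beta\in S_d$.

4. It remains to arrange that $\alpha\neq0$. If $\alpha=0$, then
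\eqref{proj} shows that $\Gamma'$ meets each ray from the origin at most
once. By symmetry, $\Gamma$ is the image of $\Gamma'$ under a map of the
form in \eqref{proj}, so $\Gamma$ has the same property. Then $0$ is not in
the affine hull of $\Gamma$, since otherwise a relative interior point
could be rescaled within $\Gamma$. Thus $\beta_0\cdot a=1$ on $\Gamma$ for
some $\beta_0\in S_d$. Replace $(0,\beta)$ by $(1,\beta-\beta_0)$. $\Box$

\subsection{Examples}

\st{Corollary 5.4} i) For $d=1$, all the spaces with
$\Gamma=[\underline\sigma^2,\overline\sigma^2]$,
$0<\underline\sigma<\overline\sigma$, are isomorphic.

ii) For $d\ge2$ and
$\Gamma=\{a:\underline\sigma^2I\le a\le\overline\sigma^2I\}$, the pair
$(d,\overline\sigma/\underline\sigma)$ is a complete isometric invariant of
$L^p_G$ within this family.

iii) Let $d=2$, and let $\Gamma$ consist of the correlation matrices with
correlation in $[\rho_0,\rho_1]$, $-1<\rho_0<\rho_1<1$. Within this family,
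${\rm artanh}\,\rho_1-{\rm artanh}\,\rho_0$ is a complete invariant.

{\bf Proof.} For $d=1$ the maps in \eqref{proj} act on $1/a$ as arbitrary
invertible affine maps. This proves i).

The largest ratio of two eigenvalues of $a^{-1}b$, over $a,b\in\Gamma$, is
preserved by \eqref{proj}. In ii) it equals
$(\overline\sigma/\underline\sigma)^4$, and sets with the same ratio are
multiples of each other.

In iii) a rotation turns the matrices into ${\rm diag}(1+\rho,1-\rho)$.
The same invariant equals
$\exp(2\,{\rm artanh}\,\rho_1-2\,{\rm artanh}\,\rho_0)$. Conversely, for
diagonal $z$, the maps $a\mapsto2zaz^*/\tr(zaz^*)$ give all translations of
${\rm artanh}\,\rho$. As $\tr a=2$ on $\Gamma$, they can be written with
$\alpha\ne0$. $\Box$

\st{Remark 5.5} i) Projective equivalences map segments to segments. So
the Banach space $L^p_G$ determines the dimension of $\Gamma$ and its
lattice of faces.

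ii) The weight in Theorem 3.3 cannot be omitted. For $h\in\mathbb R^d$, the
Girsanov transformation $X=B-\qv Bh$, with
$w=\exp\{(h^*B_T-\frac12h^*\qv B_Th)/p\}$, defines an isometry of $L^p_G$
onto itself (compare [O13]).

iii) Surjectivity is essential. Choose $\eta$ so that the interval
$\eta\cdot\Gamma$ is not a point. For continuous $f$, the norm of
$f(\eta\cdot\qv B_T/T)$ in $L^p_G$ is the maximum of $|f|$ on this
interval. By the Banach--Mazur theorem, every $L^p_{G'}$ therefore embeds
isometrically in every $L^p_G$.

\end{document}
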